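\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Generic completeness and complete regularisations]{Generic completeness of \emph{pp}-wave spacetimes and complete regularisations of their impulsive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impulsive Brinkmann spacetimes are known to be geodesically complete in a pointwise sense: a geodesic of the regularised metric is complete once the regularisation parameter falls below a threshold which depends on the geodesic. The regularised spacetimes themselves may all be singular. We remove the threshold. Every impulsive Brinkmann metric over a complete wave surface has a regularisation by smooth, geodesically complete spacetimes which have exactly the Ricci tensor and the wave zone of the standard regularisation, and the same limiting geodesics. We deduce this from a result on extended waves: over any complete wave surface of dimension at least two, and for arbitrary gyratonic terms, completeness is generic among the profiles with a given Ricci tensor. Over an incomplete wave surface the same is true of causal completeness. The proof confines geodesics by rapidly oscillating harmonic profiles. It also yields complete non-plane vacuum sandwich waves of arbitrarily slow superpolynomial growth, so the growth assumption in the polynomial Ehlers--Kundt theorem of Flores and S\'anchez is optimal.
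\end{abstract}

\maketitle

\noindent
PACS class 04.20.Jb, 04.20.Dw, 04.30.-w

\medskip\noindent
MSC class 83C35, 53C50, 53C22, 34C29

\section{Introduction}\label{sec:intro}

A spacetime is regarded as free of singularities if its causal geodesics are complete. For \emph{pp}-waves this property is in tension with the field equations. The standard completeness criteria \cite{CFS03,CRS13} ask for at most quadratic growth of the profile, whereas a vacuum profile on a flat wave surface is harmonic, and then such growth leaves only the plane waves. Ehlers and Kundt \cite{EK62} conjectured that in four dimensions there are no other complete vacuum \emph{pp}-waves. Flores and S\'anchez \cite{FS20} proved this for polynomially bounded profiles, and Cairo \cite{Cai26a} has recently disproved it in general.

Impulsive waves seem to escape this tension. S\"amann, Steinbauer and \v{S}varc \cite{SSS16} showed that impulsive waves of the full Brinkmann class, which allows for a curved wave surface and for gyratonic terms, are complete without any growth condition. Their theorem concerns a net $g_\eps$ of mollified metrics and has the form
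\[
 \text{for every initial vector $v$ there is $\eps_0(v)$ such that $\gamma_{v,\eps}$ is complete for $\eps\leq\eps_0(v)$.}
\]
It does not say that any of the spacetimes $(M,g_\eps)$ is complete. Already for a cubic vacuum profile none of them is (Proposition~\ref{prop:ex}).

Our main result, Theorem~\ref{thm:main}, provides a regularisation $\hat g_\eps$ of the same impulsive wave for which
\[
 \text{\emph{every} geodesic of $\hat g_\eps$ is complete for \emph{every} $\eps$,}\qquad\text{and}\qquad \Ric(\hat g_\eps)=\Ric(g_\eps).
\]
By the example just mentioned some change of the net is unavoidable. Ours is confined to the regularisation strips, and on compact sets it is exponentially small in $1/\eps$ with all derivatives. The geodesics of $\hat g_\eps$ have the same limits as those of $g_\eps$. In particular, every classical impulsive vacuum \emph{pp}-wave with smooth spatial profile is a limit of complete smooth vacuum sandwich waves. The completeness statement also covers stronger impulses, such as $\delta'$, for which even the pointwise statement above fails.

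Behind this lies a genericity theorem for extended waves, Theorem~\ref{thm:gen}. The closest earlier result is Cairo's theorem \cite{Cai26a} that completeness is Baire generic among vacuum \emph{pp}-waves with wave surface $\R^2$, whose proof uses holomorphic functions throughout. We adopt her category scheme but prove the required density by a different mechanism, that of the radio frequency ion trap. It works in every dimension, over every wave surface, and with arbitrary gyratonic terms and Ricci tensor. It also controls the support in retarded time, which is what the impulsive limit requires, and in flat space it controls the spatial growth (Theorem~\ref{thm:growth}).
\medskip

In Section~\ref{sec:metric} we fix notation and reduce completeness to a problem on the wave surface. Section~\ref{sec:ext} treats extended waves and contains the analytic core of the paper. In Section~\ref{sec:imp} we recall the impulsive metrics and show where their standard regularisation fails. The main theorem is proved in Section~\ref{sec:main}, and in Section~\ref{sec:lim} we determine the limits of the geodesics, with a rate of convergence.

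\section{The metric and its geodesics}\label{sec:metric}

Throughout, $(N,h)$ is a smooth connected Riemannian manifold without boundary, of dimension $n\geq2$. It is not assumed complete unless we say so. The symbols $\ip{\cdot}{\cdot}$, $|\cdot|$, $\nabla$, $\Delta$ and $\sharp$ refer to $h$, and $D$ is the covariant derivative along a curve in $N$. A \emph{Brinkmann metric} on $M=N\times\R^2$ is
\begin{equation}\label{bm}
 g=h_{ij}\,dx^idx^j-2\,du\,dr+\cH(x,u)\,du^2+2\cA_i(x,u)\,du\,dx^i ,
\end{equation}
where the profile $\cH$ is a smooth function and the gyratonic term $\cA$ is a smooth $u$-dependent one-form on the wave surface $N$.

For $G\in C^\infty(N\times\R)$ we put $g[G]=g+G\,du^2$. The profile enters the Ricci tensor only through the term $-\frac12\Delta\cH$ in $R_{uu}$, see \cite[Sec.~2]{SSS16}. Hence
\begin{equation}\label{ric}
 \Ric(g[G])=\Ric(g)-\tfrac12\,\Delta G\,du^2 .
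\end{equation}
All intervals below have non-empty interior. For a closed, possibly unbounded interval $J$, the changes of the profile which are confined to $J$ and preserve the Ricci tensor form the space
\begin{equation}
 \cG_J=\{G\in C^\infty(N\times\R):\ \Delta G=0,\ \ G(\cdot,u)=0\text{ for }u\notin J\}.
\end{equation}
It is closed in $C^\infty(N\times\R)$, so it is a Fr\'echet space for the topology of locally uniform convergence of all derivatives.

The geodesic equations of $g[G]$ are given in \cite[Sec.~3]{SSS16}, see also \cite{CFS03}. The coordinate $u$ is affine along every geodesic $\gamma=(x,u,r)$. If $\dot u=0$, then $x$ is a geodesic of $N$ and $r$ is found by two integrations. Such a $\gamma$ is causal only if it is an integral curve of a constant multiple of $\partial_r$, and then it is complete. If $\dot u\neq0$, we take $u$ as the parameter. Then $x$ solves
\begin{equation}\label{ode}
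 D\dot x=F\dot x+X+\tfrac12\nabla G,\qquad
 F^i{}_j=-h^{ik}(\cA_{k,j}-\cA_{j,k}),\quad X=\tfrac12\nabla\cH-(\partial_u\cA)^\sharp,
\end{equation}
and $r$ is obtained from the constant $E_\gamma=g[G](\dot\gamma,\dot\gamma)$ by integrating
\begin{equation}\label{req}
 2\dot r=|\dot x|^2+2\cA(\dot x)+\cH+G-E_\gamma .
\end{equation}
Note that $F$ is skew-adjoint. We call $g[G]$ \emph{complete over $J$} if every solution of \eqref{ode} with data at a time in $J$ exists on all of $J$.

\begin{prop}[Reduction to the wave surface]\label{prop:red}\leavevmode
\begin{enumerate}
\item If $g[G]$ is complete over $\R$, then it is causally geodesically complete. If $N$ is complete as well, then $g[G]$ is geodesically complete.
\item If $N$ is complete and $|X+\frac12\nabla G|$ is bounded on $N\times J'$ for every compact $J'\subseteq J$, then $g[G]$ is complete over $J$.
\end{enumerate}
\end{prop}

\begin{proof}
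Part (1) follows from the description above. In (2), skew-adjointness of $F$ gives $\frac{d}{du}|\dot x|^2=2\ip{\dot x}{X+\frac12\nabla G}$. So the speed is bounded on bounded subintervals of $J$, and by the Hopf--Rinow theorem $(x,\dot x)$ stays there in a compact subset of $TN$.
\end{proof}

\section{Completeness of extended waves}\label{sec:ext}

We first recall what is known. For complete $N$ the metric \eqref{bm} is complete if $\nabla\cH$ and $\partial_u\cA$ grow at most linearly, locally uniformly in $u$ (\cite[Cor.~3.5]{SSS16}, based on \cite{CRS13}). For $N=\R^2$, $\cA=0$ and harmonic $\cH$ there are two further results. If $\cH$ is bounded above by a polynomial in $x$, locally uniformly in $u$, then completeness forces each $\cH(\cdot,u)$ to be a polynomial of degree at most two \cite{FS20}. On the other hand, the complete profiles form a dense $G_\delta$ in $\cG_\R$, and also in its subspace of $u$-independent profiles \cite{Cai26a}. Genericity in $\cG_\R$ does not by itself give information on sandwich waves, since $\cG_J$ is nowhere dense in $\cG_\R$ for $J\neq\R$.

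Our aim is to stop a given compact set of solutions of \eqref{ode} from escaping, by means of some $G\in\cG_J$ which is small on a given compact set. A harmonic potential has no wells. However, if it oscillates rapidly, then on average it acts like a potential proportional to the square of its gradient. This is Kapitza's effect \cite{Kap51}, which underlies the Paul trap \cite{Pau90} and its multipole versions \cite{Ger92}. Analogies between ion traps and gravitational waves are discussed in \cite{Z18,BC18}. The difficulty for us is that high frequencies make the $u$-derivatives of $G$ large. We therefore show that a frequency which is \emph{polynomial} in the size of the trap suffices (Proposition~\ref{prop:trap}), and we build traps whose field in the interior is \emph{smaller than any given negative power} of that size (Lemma~\ref{lem:barrier}).
\medskip

Fix a smooth non-decreasing function $\sigma$ with $\sigma=0$ on $(-\infty,0]$ and $\sigma=1$ on $[1,\infty)$, and let $\theta_j(\tau)=\sqrt2\sin(j\tau)$. Given an interval $J=[t_1,t_2]$ of length $T$, a number $\Lambda\geq1$ and functions $f_1,\dots,f_m\in C^\infty(N)$, we define
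\begin{equation}\label{trap}
\begin{aligned}
 \chi(u)&=\sigma\big(\Lambda^4(u-t_1)\big)\,\sigma\big(\Lambda^4(t_2-u)\big), &\qquad
 U&=\tfrac12\sum_{j=1}^m|\nabla f_j|^2,\\
 S(x,u)&=\chi(u)\sum_{j=1}^m\theta_j(\Lambda^6u)f_j(x), & G&=2\,\partial_uS .
\end{aligned}
\end{equation}
Thus
\begin{equation}\label{cj}
 G(x,u)=\sum_{j=1}^mc_j(u)f_j(x),\qquad \operatorname{supp}c_j\subseteq J,\qquad |c_j^{(l)}|\leq C_{l,m}\,\Lambda^{6(l+1)} .
\end{equation}
In particular $G\in\cG_J$ if the $f_j$ are harmonic.

\begin{prop}[The trap]\label{prop:trap}
For every $m$ there is $\Lambda_m\geq1$ with the following property. Let $\Omega\subseteq N$ be open and relatively compact, let $V\geq1$ and $\Lambda\geq\Lambda_m$, and suppose that
\begin{enumerate}
\item[(a)] $T|X|\leq V$ on $\overline\Omega\times J$,
\item[(b)] $V$, $T$, $|X|$, $|F|$, $|\nabla F|$, $|\partial_uF|$ and $|\nabla^if_j|$ $(i=1,2,3)$ are at most $\Lambda$ on $\overline\Omega\times J$,
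\item[(c)] $U\geq10V^2$ on $\partial\Omega$.
\end{enumerate}
Let $x$ be a maximal solution of \eqref{ode}, with $G$ as in \eqref{trap}, such that
\begin{equation}\label{adm}
 x(u_0)\in\Omega,\qquad |\dot x(u_0)|\leq V,\qquad U(x(u_0))\leq\frac{V^2}{4m}
\end{equation}
at some time $u_0\in[t_1+\Lambda^{-4},t_2-\Lambda^{-4}]$. Then $x$ exists on $J$ and $x(J)\subseteq\Omega$.
\end{prop}

\begin{proof}
In this proof $C$ denotes constants which depend only on $m$. Along the solution put
\[
 w=\dot x-\nabla S,\qquad W=\tfrac12|w|^2+\chi^2U .
\]
By the Cauchy--Schwarz inequality
\begin{equation}\label{gradS}
 |\nabla S|^2\leq4m\chi^2U\leq4mW .
\end{equation}
Since $\chi(u_0)=1$, \eqref{adm} gives $|w(u_0)|\leq2V$ and $W(u_0)\leq\frac94V^2$.

We have $D(\nabla S)=\nabla_{\dot x}\nabla S+\frac12\nabla G$, so the large force $\frac12\nabla G$ drops out of the equation for $w$:
\begin{equation}\label{Dw}
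 Dw=F\dot x+X-\nabla_{\dot x}\nabla S .
\end{equation}
Now insert $\dot x=w+\nabla S$ and use $\ip{w}{Fw}=0$ and $\ip{\nabla U}{w}=\sum_j\nabla^2f_j(\nabla f_j,w)$. This yields
\begin{equation}\label{dW}
 \dot W=\ip{w}{X}+(\chi^2)'\,U+Z,
\end{equation}
where, with all $\theta_j$ evaluated at $\Lambda^6u$,
\begin{align*}
 Z={}&\sum_j\theta_j\Big(\chi\ip{w}{F\nabla f_j}-\chi\nabla^2f_j(w,w)+\chi^3\sum_k\nabla^2f_k(\nabla f_k,\nabla f_j)\Big)\\
 &-\sum_{j,k}(\theta_j\theta_k-\delta_{jk})\,\chi^2\,\nabla^2f_j(\nabla f_k,w).
\end{align*}
The functions $\theta_j$ and $\theta_j\theta_k-\delta_{jk}$ are $2\pi$-periodic with mean zero. So $Z$ is a sum of at most $C$ terms of the form $\xi'(\Lambda^6u)\,Q(u)$ with $|\xi|\leq C$. Here $Q$ is $\chi$, $\chi^2$ or $\chi^3$ times a contraction of three factors from the list
\begin{equation}\label{list}
 w,\quad F,\quad \nabla f_j,\quad \nabla^2f_j .
\end{equation}

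We argue forwards in time. Suppose that $u_1\in(u_0,t_2]$ is such that the solution exists on $[u_0,u_1]$ and satisfies there
\begin{equation}\label{boot}
 x\in\overline\Omega,\qquad W\leq8V^2 .
\end{equation}
Then $|w|\leq4V$. By \eqref{gradS} we have $|\dot x|\leq C\Lambda$, and by \eqref{Dw} we have $|Dw|\leq C\Lambda^2$. Together with (b) this shows that each factor in \eqref{list} is bounded by $C\Lambda$, and its covariant derivative along the curve by $C\Lambda^2$. Hence
\[
 |Q|\leq C\Lambda^3,\qquad |\dot Q|\leq C\Lambda^4+C\Lambda^3|\chi'| .
\]
On $[u_0,t_2]$ the function $\chi$ is non-increasing, so the integral of $|\chi'|$ is at most $1$. As $T\leq\Lambda$, an integration by parts gives for $u\in[u_0,u_1]$
\[
 \Big|\int_{u_0}^u\xi'(\Lambda^6s)\,Q(s)\,ds\Big|\leq C\Lambda^{-6}\Big(\sup|Q|+\int_{u_0}^u|\dot Q|\,ds\Big)\leq\frac C\Lambda .
\]
If $\Lambda_m$ is large, then $|\int_{u_0}^uZ\,ds|\leq1\leq V^2$. In \eqref{dW} the term $(\chi^2)'U$ is non-positive, and by (a) the integral of $\ip{w}{X}$ is at most $4V^2$. Therefore
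\begin{equation}\label{imp1}
 W\leq\big(\tfrac94+4+1\big)V^2<8V^2\qquad\text{on }[u_0,u_1].
\end{equation}
Up to the time $t_2-\Lambda^{-4}$ we have $\chi=1$, so that $U\leq W<8V^2$. After that time $U$ changes along the curve by at most $\Lambda^{-4}\sup(|\nabla U||\dot x|)\leq C/\Lambda$, which is at most $1$ if $\Lambda_m$ is large. Thus $U<9V^2$ along the curve, and (c) implies
\begin{equation}\label{imp2}
 x([u_0,u_1])\subseteq\Omega .
\end{equation}

The conditions \eqref{boot} hold near $u_0$. They confine $(x,\dot x)$ to a compact subset of $TN$, so the set of $u_1$ as above is closed in $(u_0,t_2]$. By \eqref{imp1} and \eqref{imp2} it is also open, and so it contains $t_2$. The same argument applies backwards on $[t_1,u_0]$, because there too $\chi$ does not increase as $u$ moves away from $u_0$.
\end{proof}

To find suitable $f_j$ we use the Runge theorem of Lax and Malgrange \cite{Lax56,Mal56}. It applies to $\Delta$ by Aronszajn's unique continuation theorem \cite{Aro57}, cf.\ \cite{GW75}, and reads as follows. \emph{If $N$ is non-compact and $\Omega_0\subseteq N$ is an open set whose complement has no compact component, then every harmonic function on $\Omega_0$ is a limit in $C^\infty(\Omega_0)$ of harmonic functions defined on all of $N$.} We combine it with the familiar fact that harmonic functions with oscillating boundary values decay rapidly in the interior.

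\begin{lem}[Harmonic barriers]\label{lem:barrier}
Let $N$ be non-compact and $K\subseteq N$ compact. There are a relatively compact open set $\Omega_0\supseteq K$ and an integer $m$ with the following property. Given $l,q\in\mathbb N$, for every sufficiently large $\lambda$ there are an open set $\Omega$ with $K\subseteq\Omega\subseteq\Omega_0$ and harmonic functions $f_1,\dots,f_m$ on $N$ such that
\begin{enumerate}
\item[(i)] $|\nabla^if_j|<\lambda^5$ on $\overline\Omega$ for $0\leq i\leq3$,
\item[(ii)] $\frac12\sum_j|\nabla f_j|^2>\lambda$ on $\partial\Omega$,
\item[(iii)] $|\nabla^if_j|<\lambda^{-q}$ on $K$ for $0\leq i\leq l$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a connected, relatively compact domain with smooth boundary which contains $K$. Its complement has finitely many components. Adding the compact ones we obtain a domain $\Omega_0$ of the same kind to which the Runge theorem applies. Its boundary $\Sigma$ is a non-empty closed manifold of dimension $n-1\geq1$. Cover $\Sigma$ by finitely many charts, indexed by $s=1,\dots,m/2$, and let $\psi_s$ be the first coordinate of the $s$-th chart. Choose real $b_s\in C^\infty(\Sigma)$, compactly supported in the respective charts, with $\sum_sb_s^2=1$. Let $\Phi_s\in C^\infty(\overline\Omega_0,\mathbb C)$ solve
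\[
 \Delta\Phi_s=0\ \text{ in }\Omega_0,\qquad \Phi_s=b_s\,e^{\mathrm i\lambda\psi_s}\ \text{ on }\Sigma .
\]
Below, $c,C>0$ are independent of $\lambda\geq1$. The global Schauder estimates give
\[
 \|\Phi_s\|_{C^3(\overline\Omega_0)}\leq C\|b_se^{\mathrm i\lambda\psi_s}\|_{C^4(\Sigma)}\leq C\lambda^4 .
\]
On $\Sigma$ the tangential derivatives alone give
\[
 \sum_s|\nabla\Phi_s|^2\geq\sum_s\big(|\nabla^\Sigma b_s|^2+\lambda^2b_s^2|\nabla^\Sigma\psi_s|^2\big)\geq c\lambda^2 .
\]
Finally, $\Phi_s(x)=\int_\Sigma P(x,y)\,b_s(y)e^{\mathrm i\lambda\psi_s(y)}\,dy$, where the Poisson kernel $P$ is smooth on $\Omega_0\times\Sigma$. We differentiate under the integral and integrate by parts $q+1$ times in the coordinate $\psi_s$. This gives $|\nabla^i\Phi_s|\leq C\lambda^{-q-1}$ on $K$ for $i\leq l$.

So for large $\lambda$ the $m$ real and imaginary parts of the $\Phi_s$ satisfy (i)--(iii) with $\Omega_0$ in place of $\Omega$. Fix such a $\lambda$. By continuity they also satisfy (i)--(iii) for $\Omega=\{x\in\Omega_0:\operatorname{dist}(x,\Sigma)>\eta\}$ if $\eta>0$ is small, and we may assume $K\subseteq\Omega$. Now $\overline\Omega$ is a compact subset of $\Omega_0$ and all the inequalities are strict. By the Runge theorem they are therefore satisfied by harmonic functions defined on all of $N$.
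\end{proof}

We now pass from compact sets of data to all data by a category argument, as in \cite{Cai26a}.

\begin{thm}[Generic completeness]\label{thm:gen}
Let $g$ be any Brinkmann metric \eqref{bm} and let $J$ be any closed interval. Then the $G\in\cG_J$ for which $g[G]$ is complete over $J$ form a dense $G_\delta$ subset of $\cG_J$.
\end{thm}

\begin{proof}
If $N$ is compact, every $G$ qualifies by Proposition~\ref{prop:red}(2). So let $N$ be non-compact. For large $k\in\mathbb N$ put $J_k=J\cap[-k,k]$. Choose an increasing sequence of compact sets of data $\cD_k\subseteq TN\times\operatorname{int}J_k$ with union $TN\times\operatorname{int}J$, and let
\[
 \cO_k=\{G\in\cG_J:\ \text{all solutions of \eqref{ode} with data in $\cD_k$ exist on $J_k$}\}.
\]
A solution with data at an endpoint of $J$ reaches an interior time by local existence. Hence $g[G]$ is complete over $J$ if and only if $G\in\bigcap_k\cO_k$. By Baire's theorem it suffices to show that each $\cO_k$ is open and dense.

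If $G\in\cO_k$, then during $J_k$ the solutions with data in $\cD_k$ fill a compact subset of $TN\times J_k$. A change of $G$ which is $C^2$-small on a suitable compact set changes the equation by a $C^1$-small amount near this subset. By continuous dependence the perturbed solutions still exist on $J_k$. So $\cO_k$ is open.

For density, let $G_0\in\cG_J$, a compact set $K\subseteq N$ and an order $l\geq1$ be given. Replacing $g$ by $g[G_0]$ we may assume $G_0=0$. We may also assume that $K$ contains all base points of $\cD_k$. Take $\Omega_0$ and $m$ from Lemma~\ref{lem:barrier}, and let $T$ be the length of $J_k$. Fix $V\geq1$ which bounds the speeds in $\cD_k$ and bounds $T|X|$ on $\overline\Omega_0\times J_k$. None of these quantities depends on $\lambda$.

Apply Lemma~\ref{lem:barrier} with $q=30(l+1)+1$, and define $G$ by \eqref{trap} for the interval $J_k$ and $\Lambda=\lambda^5$. Then $G\in\cG_{J_k}\subseteq\cG_J$. For large $\lambda$, conditions (a)--(c) of Proposition~\ref{prop:trap} hold by the choice of $V$ and by (i) and (ii). Moreover, all data in $\cD_k$ then satisfy \eqref{adm} by (iii), and their times have distance at least $\Lambda^{-4}$ from $\partial J_k$. Thus $G\in\cO_k$. Finally, \eqref{cj} and (iii) give
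\[
 \|G\|_{C^l(K\times\R)}\leq C\lambda^{30(l+1)}\lambda^{-q}=C/\lambda ,
\]
which is as small as we wish.
\end{proof}

Taking $J=\R$ and using \eqref{ric} and Proposition~\ref{prop:red}(1) we obtain the following.

\begin{cor}[Completeness at fixed Ricci tensor]\label{cor:gen}
Let $g$ be any Brinkmann metric \eqref{bm}. For all $G$ in a dense $G_\delta$ subset of $\cG_\R$ the metric $g[G]$, which has the same Ricci tensor as $g$, is causally geodesically complete. If $N$ is complete, these metrics are geodesically complete.
\end{cor}

When $g$ is four-dimensional Minkowski space this is the $u$-dependent part of Cairo's theorem. The corollary also applies to $N=\R^n\setminus\{0\}$. So the extended Aichelburg--Sexl wave \cite{AS71} and the exterior fields of gyratons \cite{FF05}, which are singular on the axis, are $C^\infty_{\mathrm{loc}}$-limits of causally complete vacuum metrics on the same manifold. For incomplete $N$ the restriction to causal geodesics cannot be dropped, because of the geodesics with $\dot u=0$.

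In flat space we can use harmonic polynomials in place of Lemma~\ref{lem:barrier}. This gives control of the growth at infinity.

\begin{thm}[Complete vacuum waves of slow growth]\label{thm:growth}
Let $n\geq2$, let $J$ be a compact interval, and let $\mu:[0,\infty)\to(0,\infty)$ be continuous with $\rho^{-k}\mu(\rho)\to\infty$ as $\rho\to\infty$ for every $k$. Then there is a geodesically complete vacuum metric
\[
 \delta_{ij}\,dx^idx^j-2\,du\,dr+\cH(x,u)\,du^2
\]
on $\R^{n+2}$ such that $\cH=0$ for $u\notin J$, $|\cH(x,u)|\leq\mu(|x|)$ everywhere, and $\nabla^3\cH\not\equiv0$.
\end{thm}

\begin{proof}
Let $g$ be the Minkowski metric, and let $T$ be the length of $J$. The $G\in\cG_J$ for which all the norms
\[
 \|G\|_l=\max_{i+i'\leq l}\ \sup_{x,u}\frac{|\nabla^i\partial_u^{i'}G(x,u)|}{\mu(|x|)}
\]
are finite form a Fr\'echet space. It contains the span $\cP$ of the products $c(u)P(x)$, where $c$ is smooth with support in $J$ and $P$ is a harmonic polynomial. Let $\overline\cP$ be the closure of $\cP$ in this space. It embeds continuously in $\cG_J$, so the sets $\cO_k$ of the previous proof meet it in open sets. We only consider $k$ with $J_k=J$, and we claim that these open sets are dense in $\overline\cP$.

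Let $G_0\in\cP$ and $l$ be given. For the metric $g[G_0]$ we have $F=0$ and $X=\frac12\nabla G_0$. So there is an integer $d\geq1$ such that $(1+T)|X|\leq\rho^d$ on $\{|x|\leq\rho\}\times J$ for all large $\rho$. Put $\nu=(6l+7)(d+2)+1$ and $m=2(n-1)$. Let $P_1,\dots,P_m$ be the real and imaginary parts of $(x^1+\mathrm ix^s)^\nu$, $s=2,\dots,n$. They are harmonic, and on the unit sphere
\[
 \tfrac12\sum_j|\nabla P_j|^2=\nu^2\sum_{s=2}^n\big((x^1)^2+(x^s)^2\big)^{\nu-1}\geq c>0 .
\]
Keeping $\nu$ fixed, we define $G\in\cP$ by \eqref{trap} with
\[
 \Omega=\{|x|<\rho\},\qquad f_j=\rho^{\,d+2-\nu}P_j,\qquad V=\rho^d,\qquad\Lambda=\rho^{d+2} .
\]
On $\overline\Omega$ we have $|\nabla^if_j|\leq C\rho^{d+1}$ for $i=1,2,3$, and on $\partial\Omega$ we have $U\geq c\rho^{2d+2}$. On any fixed compact set $U\to0$ uniformly as $\rho\to\infty$. So Proposition~\ref{prop:trap} gives $G_0+G\in\cO_k$ for large $\rho$. By \eqref{cj},
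\[
 \|G\|_l\leq C\Lambda^{6(l+1)}\rho^{\,d+2-\nu}=C/\rho ,
\]
with $C$ independent of $\rho$. This proves the claim.

By Baire's theorem the $G$ for which $g[G]$ is complete over $J$ are dense in $\overline\cP$. The conditions $\|G\|_0<1$ and $\nabla^3G\not\equiv0$ define an open subset of $\overline\cP$. It is non-empty, since it contains the small non-zero multiples of $c(u)\operatorname{Re}(x^1+\mathrm ix^2)^3$ for any bump function $c$ in $J$. Take for $\cH$ an element of it with $g[\cH]$ complete over $J$. Outside $J$ the force vanishes, so $g[\cH]$ is complete by Proposition~\ref{prop:red}. It is Ricci flat by \eqref{ric}.
\end{proof}

For $n=2$ this shows that the polynomial bound in the theorem of Flores and S\'anchez cannot be replaced by any superpolynomial bound, even for waves which are flat outside an arbitrarily thin slab.

\section{Impulsive waves}\label{sec:imp}

Impulsive \emph{pp}-waves, whose profile is a multiple of $\delta(u)$, go back to Penrose \cite{Pen72}. The version for the full Brinkmann class studied in \cite{SSS16} is
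\begin{equation}\label{ibm}
 h_{ij}\,dx^idx^j-2\,du\,dr+H(x)\big(\alpha\delta(u)+\beta\delta(u-L)\big)du^2
 +2a_i(x)\,\frac{\Theta(u)-\Theta(u-L)}{L}\,du\,dx^i .
\end{equation}
Here $H$ is a smooth function and $a$ a smooth one-form on $N$, $\alpha,\beta\in\R$, $L>0$, and $\Theta$ is the Heaviside function.

Let $\phi$ be smooth with support in $[-1,1]$ and $\int\phi=1$. For $0<\eps<\min(1,L/2)$ put
\[
 \delta_\eps(u)=\frac1\eps\,\phi\Big(\frac u\eps\Big),\qquad
 \vartheta_\eps(u)=\frac1L\int_{-\infty}^u\big(\delta_\eps(s)-\delta_\eps(s-L)\big)\,ds .
\]
The \emph{standard regularisation} $g_\eps$ of \eqref{ibm} is the metric \eqref{bm} with
\begin{equation}\label{reg}
 \cH=H(x)\big(\alpha\delta_\eps(u)+\beta\delta_\eps(u-L)\big),\qquad \cA=\vartheta_\eps(u)\,a .
\end{equation}
Its force $X$ in \eqref{ode} vanishes unless $u$ lies in one of the two \emph{strips} $[-\eps,\eps]$ and $[L-\eps,L+\eps]$.

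The main theorem of \cite{SSS16} (Theorem~5.3 there) states that if $N$ is complete, then for each $v\in TM$ there is $\eps_0>0$ such that the $g_\eps$-geodesic with initial vector $v$ is complete for $\eps\leq\eps_0$. This extends \cite{KS99,SS12}. The results phrased in Colombeau algebras \cite{SS15} and those with a cosmological constant \cite{SSLP16} are likewise asymptotic in $\eps$ for given data. The bearing of impulsive completeness on the Ehlers--Kundt conjecture is discussed in \cite{FS20,Fra25}. The following elementary example shows that $\eps_0$ cannot be chosen independently of $v$, and that for stronger impulses it need not exist at all. Part (1) is also a special case of \cite{FS20}.

\begin{prop}[Failure of the standard regularisation]\label{prop:ex}
Let $N=\R^2$ with coordinates $(x,y)$, let $\cA=0$ and $H=x^3-3xy^2$.
\begin{enumerate}
\item The vacuum metric with $\cH=H\delta_\eps(u)$ is timelike, null and spacelike incomplete, for every $\eps$ and every $\phi$.
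\item Suppose that $\phi'\geq0$ on $[-1,0]$ and $\phi(0)>0$. For the vacuum metrics with $\cH=H\delta_\eps'(u)$ there is a single initial vector at $u=-1$ whose geodesic is incomplete for every $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\ddot x\geq\kappa x^2$ on an interval, where $\kappa>0$, and that $x=x_1>0$ and $\dot x\geq0$ at its left end. Then $\dot x^2\geq\frac{2\kappa}3(x^3-x_1^3)$. Integrating, we see that the length of the interval is at most $C(\kappa x_1)^{-1/2}$, with an absolute constant $C$.

In both cases the line $y=0$ is invariant. In (1) the motion on it obeys $\ddot x=\frac32\delta_\eps x^2$, and $\frac32\delta_\eps\geq\kappa>0$ on some interval. A solution which starts at rest at its left end, with $x_1$ large, cannot exist on the whole interval. By \eqref{req} the constant $E_\gamma$ can be chosen freely.

In (2) let the solution start at rest at $x_0>0$. In the variable $\tau=u/\eps$ it solves $x''=\frac32\phi'(\tau)x^2$ with $x=x_0$ and $x'=0$ at $\tau=-1$. This problem does not involve $\eps$. On $[-1,0]$ we have $x\geq x_0$ and $x'\geq0$ as long as the solution exists, and $\frac32\phi'\geq\kappa>0$ on some subinterval. So the solution blows up if $x_0$ is large.
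\end{proof}

One can enforce completeness by cutting off $H$ and $a$ outside large compact sets, but this changes the field equations. In the example, the Laplacian of the truncated $H$ is non-zero and has integral zero. It therefore takes both signs, and the vacuum is replaced by matter which violates the null energy condition.

\section{Completeness of impulsive waves}\label{sec:main}

We now apply Theorem~\ref{thm:gen} in each strip. Since it needs no information on the metric inside the strips, we can allow a much larger class of nets than \eqref{reg}. By an \emph{impulsive net} we mean a net $(g_\eps)$ of Brinkmann metrics \eqref{bm} over a fixed $(N,h)$, together with finitely many disjoint compact intervals for each $\eps$, again called strips, outside which the force $X$ of $g_\eps$ vanishes.

The standard regularisation \eqref{reg} is an impulsive net. So are the nets in which $\delta_\eps$ is replaced in $\cH$ by any of its derivatives or powers, and those with an impulsive gyratonic term $\cA=\delta_\eps(u)\,a$. The dependence on $x$ and $u$ need not separate.

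\begin{thm}[Complete regularisations]\label{thm:main}
Let $(N,h)$ be complete and let $(g_\eps)$ be an impulsive net, for instance the standard regularisation of \eqref{ibm} with arbitrary $H$, $a$, $\alpha$, $\beta$, $L$ and $\phi$. Then there are $G_\eps\in C^\infty(N\times\R)$ such that the metrics $\hat g_\eps=g_\eps+G_\eps\,du^2$ have the following properties.
\begin{enumerate}
\item $(M,\hat g_\eps)$ is geodesically complete for every $\eps$.
\item $\Ric(\hat g_\eps)=\Ric(g_\eps)$ for every $\eps$.
\item $\hat g_\eps=g_\eps$ outside the strips.
\item For every compact $K\subseteq N\times\R$ and every $l$ we have $\|G_\eps\|_{C^l(K)}\leq e^{-1/\eps}$ for all small $\eps$.
\end{enumerate}
If $(N,h)$ is incomplete, there are $G_\eps$ satisfying (2) and (4) such that every $\hat g_\eps$ is causally geodesically complete.
\end{thm}

\begin{proof}
Let $(K_k)$ be an increasing sequence of compact sets whose interiors cover $N\times\R$. Fix $\eps$, put $k=\lceil1/\eps\rceil$, and let $I_1,\dots,I_p$ be the strips of $g_\eps$. By Theorem~\ref{thm:gen} there are $G^{(s)}\in\cG_{I_s}$ such that $g_\eps[G^{(s)}]$ is complete over $I_s$ and
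\[
 \|G^{(s)}\|_{C^k(K_k)}\leq e^{-1/\eps}/p .
\]
Put $G_\eps=\sum_sG^{(s)}$. Then (3) and (4) hold by construction, and (2) follows from \eqref{ric}.

The strips are disjoint, so for $u\in I_s$ equation \eqref{ode} is the same for $\hat g_\eps$ and for $g_\eps[G^{(s)}]$. Hence $\hat g_\eps$ is complete over each strip. On the closure of each complementary interval both $X$ and $G_\eps$ vanish, so $\hat g_\eps$ is complete over it by Proposition~\ref{prop:red}(2). These finitely many closed intervals cover $\R$, and consecutive ones share an endpoint. So $\hat g_\eps$ is complete over $\R$, and (1) follows from Proposition~\ref{prop:red}(1).

If $N$ is incomplete, take $G_\eps$ from Corollary~\ref{cor:gen} with $\|G_\eps\|_{C^k(K_k)}\leq e^{-1/\eps}$.
\end{proof}

By (4) the difference $\hat g_\eps-g_\eps$ is negligible in the sense of \cite{GKOS01}. In the case \eqref{reg} the two nets therefore represent the same generalised metric, and both converge to \eqref{ibm} as distributions. So the generalised metric has a representative which consists of classically complete spacetimes, and these are vacuum whenever the $g_\eps$ are. The proof shows that $e^{-1/\eps}$ may be replaced by any positive function of $\eps$.

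The last assertion of the theorem covers profiles with poles, such as the Aichelburg--Sexl shock wave. There (3) has to be given up, since over an incomplete $N$ the background in front of the wave already contains incomplete causal geodesics.

\section{Limits}\label{sec:lim}

It remains to check that the correction $G_\eps$ leaves no trace in the limit. In this section $N$ is complete, $g_\eps$ is the standard regularisation \eqref{reg}, and $\hat g_\eps$ is given by Theorem~\ref{thm:main}. Convergence of the $g_\eps$-geodesics for fixed data was shown in \cite[Thm.~6.3]{SSS16}. We give a short argument which applies to both nets and yields a rate that is locally uniform in the data.

Let $v$ be a tangent vector at a point of $\{u<0\}$ with $du(v)=1$, and let $E$ be its squared norm. The metric \eqref{ibm} is smooth in each of the regions $u<0$, $0<u<L$ and $u>L$. We define the \emph{limiting geodesic} $\tilde\gamma=(\tilde x,u,\tilde r)$ as the curve with initial vector $v$ which is a geodesic with $E_{\tilde\gamma}=E$ in each region, has continuous $\tilde x$, and has the jumps
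\begin{equation}\label{junction}
\begin{aligned}
 &\text{at }u=0: &\quad [\dot{\tilde x}]&=\frac\alpha2\nabla H-\frac1La^\sharp, &\quad [\tilde r]&=\frac\alpha2H,\\
 &\text{at }u=L: &\quad [\dot{\tilde x}]&=\frac\beta2\nabla H+\frac1La^\sharp, &\quad [\tilde r]&=\frac\beta2H .
\end{aligned}
\end{equation}
The right hand sides are evaluated at $\tilde x(0)$ and $\tilde x(L)$, respectively. By Proposition~\ref{prop:red}(2) this curve is defined for all $u$.

\begin{thm}[Convergence of the geodesics]\label{thm:lim}
Let $\cD$ be a compact set of initial vectors as above and let $I$ be a bounded interval. For $v\in\cD$ let $\gamma_\eps=(x_\eps,u,r_\eps)$ be the $\hat g_\eps$-geodesic with initial vector $v$. Then, as $\eps\to0$, uniformly in $v\in\cD$ and $u\in I$:
\begin{enumerate}
\item the distance between $x_\eps(u)$ and $\tilde x(u)$ is $O(\eps)$;
\item outside the strips, $(\gamma_\eps,\dot\gamma_\eps)$ and $(\tilde\gamma,\dot{\tilde\gamma})$ have distance $O(\eps)$ in any fixed Riemannian metric on $TM$;
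\item inside the strips, $\dot x_\eps$ and $r_\eps$ stay bounded.
\end{enumerate}
The same holds for $g_\eps$ in place of $\hat g_\eps$.
\end{thm}

\begin{proof}
We only use properties (3) and (4) of Theorem~\ref{thm:main}, so the case $G_\eps=0$ is included. For small $\eps$ we have $\gamma_\eps=\tilde\gamma$ on $u\leq-\eps$. After splitting $\cD$ into finitely many compact pieces, we may assume that all the points $\tilde x(0)$ lie in the interior of one compact coordinate ball $B$, and similarly for the points $\tilde x(L)$.

We drop the index $\eps$ from the solution and introduce the momentum $p_i=h_{ij}\dot x^j+\vartheta_\eps a_i$. Equation \eqref{ode} is the Euler--Lagrange equation of $\frac12|\dot x|^2+\cA(\dot x)+\frac12(\cH+G_\eps)$. In the first strip its Hamiltonian form is
\begin{equation}\label{ham}
 \dot x^i=h^{ij}(p_j-\vartheta_\eps a_j),\qquad
 \dot p_i=-\frac12\,\frac{\partial}{\partial x^i}|p-\vartheta_\eps a|^2+\frac12G_{\eps,i}+\frac\alpha2\,\delta_\eps H_{,i}.
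\end{equation}
No derivative of $\vartheta_\eps$ occurs here, and $\vartheta_\eps$ is bounded uniformly in $\eps$.

Write $\|\cdot\|$ for the Euclidean norm in the chart. Choose $P$ such that
\[
 \|p(-\eps)\|+\tfrac12|\alpha|\,\|\phi\|_{L^1}\sup_B\|dH\|\leq P-1
\]
for all $v\in\cD$ and all small $\eps$. As long as $x\in B$ and $\|p\|\leq P$, equation \eqref{ham} gives $\dot x=O(1)$ and $\dot p=\frac\alpha2\delta_\eps\,dH(x)+O(1)$. Consequently $x=\tilde x(0)+O(\eps)$ and $\|p\|\leq P-1+O(\eps)$. For small $\eps$ the solution therefore crosses the strip within these bounds. Integrating \eqref{ham} and \eqref{req}, and using $\int\delta_\eps=1$ and $\int|\delta_\eps|=\|\phi\|_{L^1}$, we find that $r$ is bounded in the strip and that
\[
 p(\eps)=p(-\eps)+\frac\alpha2\,dH(\tilde x(0))+O(\eps),\qquad
 r(\eps)=r(-\eps)+\frac\alpha2\,H(\tilde x(0))+O(\eps).
\]
Since $\vartheta_\eps(-\eps)=0$ and $\vartheta_\eps(\eps)=1/L$, this is the first line of \eqref{junction} up to $O(\eps)$.

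On $[\eps,L-\eps]$ the curves $\gamma_\eps$ and $\tilde\gamma$ solve the same equations \eqref{ode} and \eqref{req}, which do not depend on $\eps$. Their flow is smooth and complete, hence Lipschitz on compact sets, so the error remains $O(\eps)$. In the second strip we repeat the argument with $\beta$ in place of $\alpha$. Now $\vartheta_\eps$ passes from $1/L$ to $0$, which gives the second line of \eqref{junction}. For $u\geq L+\eps$ we use the flow of the background. Finally, outside the strips $\dot r$ is a smooth function of $x$, $\dot x$ and $E$ by \eqref{req}.
\end{proof}

In particular, $\dot x_\eps$ and $r_\eps$ converge in $L^1_{\mathrm{loc}}$. The proof also shows that the threshold $\eps_0$ for $g_\eps$ can be chosen uniformly on $\cD$.

Away from $u=0$ and $u=L$, equation \eqref{req} for $\tilde\gamma$ reads $2\dot r=|p|^2-|\cA|^2-E$. This determines the jumps of $\dot{\tilde r}$. For example, at $u=0$ we obtain\footnote{The $a$-dependent terms in this formula, and the sign of $a$ in the second line of \eqref{junction}, differ from those in Propositions~6.1 and~6.2 of the arXiv version of \cite{SSS16}. The signs given here can be checked directly for $H=0$ and constant $a$ on $\R^n$, where $p$ and $E$ are conserved.}
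\[
 [\dot{\tilde r}]=\frac\alpha2\,dH\big(\dot{\tilde x}(0^-)\big)+\frac{\alpha^2}8|dH|^2-\frac{|a|^2}{2L^2}.
\]

\section{Conclusion}

We have shown that every impulsive Brinkmann metric over a complete wave surface is a limit of smooth, geodesically complete spacetimes which have the Ricci tensor, the wave zone and the limiting geodesics of the standard regularisation. No threshold depending on the geodesic remains. For extended waves, in any dimension $n+2\geq4$, neither the Ricci tensor nor the gyratonic terms obstruct completeness, and an incomplete wave surface does not obstruct causal completeness. For four-dimensional vacuum \emph{pp}-waves, polynomial growth is exactly the range of growth bounds under which the Ehlers--Kundt conjecture holds.

Our method needs the profile to depend on $u$. It does not recover the $u$-independent examples of \cite{Cai26a}, and it leaves open whether completeness is generic among $u$-independent harmonic profiles on $\R^n$ for $n\geq3$. Nor does it improve the causal behaviour: by \cite{Cai26b}, a non-plane vacuum \emph{pp}-wave on $\R^4$ is never distinguishing, whether it is complete or not.

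\end{document}
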